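\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\gl}{\mf{gl}}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\Ire}{I^{\rm re}}
\newcommand{\Iim}{I^{\rm im}}

\begin{document}

\title[Crystal bases of generalized quantum groups]{Crystal bases of generalized quantum groups: existence and obstructions}
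\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the negative half of a generalized quantum group, that is, a Nichols algebra of diagonal type depending on one parameter $q$, to have a crystal base in the sense of Kashiwara. The condition involves only two vertices at a time, and it allows vertices labelled by roots of unity of any order. When it holds, we construct crystal bases of the negative half and of the irreducible modules with dominant highest weight, and we describe the crystals in terms of words. We also show that the quantum affine superalgebra of $\gl(m|n)$, with $mn\neq0$ and $m+n\ge3$, has no highest weight module of dimension greater than one with a crystal base, for any parity sequence and any level.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's theorem \cite{Kas91}, that the negative half $U^-$ and the integrable highest weight modules of a quantum Kac--Moody algebra have crystal bases, turns much of its representation theory into combinatorics. In affine type it is also the basis of the path realization of highest weight modules \cite{KMN}.

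The theorem extends to generalized Kac--Moody algebras \cite{JKK} and to a class of superalgebras without isotropic roots \cite{CHW1}. In the presence of isotropic roots, crystal bases have been constructed one family at a time. They are known for the polynomial representations \cite{BKK} and the Kac modules \cite{K14} of $\gl(m|n)$, for certain orthosymplectic modules \cite{K15,JKU2}, and for the negative half of $\gl(m|1)$ \cite{C} (see also \cite{CHW2}). Jang, Kwon and Uruno construct a crystal base of the negative half for $\gl(m|n)$ in \cite{JKU}, and for orthosymplectic superalgebras in \cite{JKU3}. In \cite{JKU} the crystal operators for $\gl(0|n)$ are not Kashiwara's. They act on the last factor of a PBW-type factorization, and the crystal is disconnected for $n\geq 2$. In affine type, crystal bases are known for Kirillov--Reshetikhin modules \cite{KOS,KO}, which have level zero.

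These results raise two questions. For which algebras does Kashiwara's own definition give a crystal base of $U^-$? Do the highest weight modules of a quantum affine superalgebra, such as the integrable ones in \cite{KW}, have crystal bases? The purpose of this paper is to answer the first question for generalized quantum groups, and the second in type $A$.

We use the term generalized quantum group for the Drinfeld double attached to a Nichols algebra $U^-$ of diagonal type \cite{H10}. The algebra $U^-$ is determined by a matrix $\bq=(q_{ij})_{i,j\in I}$ through the relations
\[
e'_if_j=q_{ij}f_je'_i+\delta_{ij}.
\]
We take $\bq$ symmetric, with entries of the form $cq^a$ for $c\in\C^\times$ and $a\in \Z$. We call $i$ real if $q_{ii}$ has a pole at $q=0$, and we assume that $q_{ii}$ is then an even power of $q$. An isotropic odd root gives $q_{ii}=-1$, and we allow $q_{ii}$ to be any constant. We show that $U^-$ has a crystal base if and only if for all $i\neq j$
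\begin{equation}\label{eq:intro}
q_{ij}^2=1\ \text{ or }\ q_{ij}|_{q=0}=0,\qquad\text{and}\qquad q_{ij}^2\in\{1,q_{ii}^{-1},q_{ii}^{-2},\dots\}\ \text{ if $i$ is real}
\end{equation}
(Theorem \ref{thm:main}). Under \eqref{eq:intro}, the irreducible modules with dominant highest weight also have crystal bases (Theorem \ref{thm:existence}).

The crystals are explicit. The real vertices define a Kac--Moody algebra $\mf l$, and every other vertex $j$ defines a highest weight $\mf l$-crystal $B_j$. The crystal of $U^-$ consists of the words
\[
b_1\ot\cdots\ot b_n\ot b\qquad (b_r\in B_{j_r},\ b\in B(\infty)),
\]
taken up to a commutation relation, in which no $N_j$ consecutive letters lie in the Cartan component of $B_j^{\ot N_j}$. Here $N_j$ is the order of $q_{jj}$ when this is a root of unity other than $1$, and there is no restriction otherwise. The case $N_j=2$ includes the distinguished simple systems of $\gl(m|1)$, $\mf{osp}(m|2)$, $\mf{osp}(2|2n)$, $G(3)$ and $F(4)$.

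The construction starts from the observation in \cite{JKU} that the even negative half times the subalgebra generated by the odd root vectors is a tensor product module over the $q$-boson algebra. We replace that subalgebra with a tensor algebra, in the spirit of Rosso's inductive construction of quantum groups \cite{R}, and find the relations at $q=0$. We use neither a PBW basis nor a positive definite form.

Condition \eqref{eq:intro} fails for $\gl(m|n)$ with $m,n\geq2$, and for every affine Lie superalgebra with an isotropic simple root. For $\gl(m|n)$ it does not help to use the opposite derivation at some of the vertices (Proposition \ref{prop:mixed}). So operators of a different kind, such as those in \cite{JKU}, are needed there.

A failure for $U^-$ says nothing about individual modules: every Kac module of $\gl(m|n)$ has a crystal base \cite{K14}. We show that the affine case is different. If $mn\neq 0$ and $m+n\geq3$, then no highest weight module of dimension greater than one over the quantum affine superalgebra of $\gl(m|n)$ has even a crystal lattice, at $q=0$ or at $q=\infty$ (Theorem \ref{thm:affine}). This holds for every parity sequence and every normalization of the crystal operators by scalars on weight spaces. The reason is that a crystal lattice bounds the $\mf{sl}_2$-strings of a non-simple root in terms of data attached to the simple roots, and an affine module has strings that violate any such bound.

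We remark that Theorem \ref{thm:affine} is proved in type $A$ only, that we do not construct global bases, and that our negative results do not apply to crystal operators defined by a factorization as in \cite{JKU}.

The paper is organized as follows. In Section \ref{sec:gqg}, we define generalized quantum groups and their crystal bases. In Section \ref{sec:rank two}, we prove that \eqref{eq:intro} is necessary. In Section \ref{sec:existence}, we prove that it is sufficient and describe the crystals. In Section \ref{sec:affine}, we treat highest weight modules of affine type $A$. Appendix \ref{sec:app} collects the results on ordinary quantum groups that we use.

\section{Generalized quantum groups}\label{sec:gqg}

\subsection{Notations}\label{subsec:notations}
The following notation is used in Sections \ref{sec:gqg}--\ref{sec:existence}:
\begin{itemize}
\item[$\bullet$] $\Bbbk=\C(q)$, and $A_0\subset \Bbbk$ is the ring of functions regular at $q=0$,
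\item[$\bullet$] $I$ : a finite set, and $Q^+=\bigoplus_{i\in I}\Z_+\al_i$, where the height of $\nu=\sum\nu_i\al_i$ is $\sum \nu_i$,
\item[$\bullet$] $\bq=(q_{ij})_{i,j\in I}$ : a symmetric matrix with entries in $\C^\times q^{\Z}$, extended to a bicharacter by $\bq(\al_i,\al_j)=q_{ij}$,
\item[$\bullet$] $\Ire=\{\,i\,|\,q_{ii}\notin A_0\,\}$, $\Iim=I\setminus \Ire$ : the real and imaginary vertices,
\item[$\bullet$] $q_i=q^{d_i}$ for $i\in\Ire$, where we assume that $q_{ii}=q_i^{-2}$ for an integer $d_i>0$,
\item[$\bullet$] $(n)_i=1+q_{ii}+\cdots+q_{ii}^{n-1}$,
\item[$\bullet$] $N_i$ : the least $n\geq2$ with $(n)_i=0$, and $N_i=\infty$ if there is none,
\item[$\bullet$] $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and $f_i^{(n)}=f_i^n/[n]_i!$ for $i\in \Ire$, while $f_i^{(n)}=f_i^n$ for $i\in\Iim$.
\end{itemize}

\begin{df}{\rm
The matrix $\bq$ is {\em admissible} if for all $i\neq j$
\begin{itemize}
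\item[(A1)] $q_{ij}^2=1$ or $q_{ij}\in qA_0$,
\item[(A2)] $q_{ij}^2=q_i^{2r_{ij}}$ for some $r_{ij}\in\Z_+$, if $i\in\Ire$.
\end{itemize}}
\end{df}

\subsection{The modules $V(t)$}
Let $t=(t_i)\in\Bbbk^I$. By a {\em cyclic module of type $t$} we mean a space $M=\bigoplus_{\nu\in Q^+}M_\nu$ with operators $f_i$ and $e'_i$ of degrees $\al_i$ and $-\al_i$ such that $M_0=\Bbbk v$, the vector $v$ generates $M$ under the $f_i$'s, and
\begin{equation}\label{eq:boson}
e'_if_j=q_{ij}f_je'_i+\delta_{ij}(1-T_i),\qquad\text{where }\ T_i|_{M_\nu}=t_i\,\bq(\al_i,\nu)^2 .
\end{equation}
We write $|u|=\nu$ for $u\in M_\nu$.

The free algebra on the $f_i$'s is the universal cyclic module of type $t$. Let $V(t)$ be its quotient by the largest graded submodule not containing $v$. Every cyclic module of type $t$ maps onto $V(t)$. A homogeneous vector of non-zero degree in $V(t)$ is zero if it is killed by all $e'_i$.

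The module $U^-=V(0)$ is a quotient algebra of the free algebra, on which
\[
e'_i(uu')=e'_i(u)u'+\bq(\al_i,|u|)\,u\,e'_i(u').
\]
It is the Nichols algebra of $\bq$, or the negative half of the generalized quantum group. When all $t_i$ are non-zero, $V(t)$ is an irreducible highest weight module over the generalized quantum group, with $e'_i$ proportional to $k_ie_i$ and $T_i=k_i^2$ (cf.~\cite{H10}).

By induction from \eqref{eq:boson}, we have
\begin{equation}\label{eq:power}
\begin{split}
e'_if_i^n&=q_{ii}^nf_i^ne'_i+(n)_i\,f_i^{n-1}(1-q_{ii}^{n-1}T_i),\\
(e'_i)^nf_i&=q_{ii}^nf_i(e'_i)^n+(n)_i\,(1-q_{ii}^{n-1}T_i)(e'_i)^{n-1}.
\end{split}
\end{equation}

\begin{lem}\label{lem:relations}
The following hold on $V(t)$.
\begin{itemize}
\item[(1)] If $N_i<\infty$, then $f_i^{N_i}=(e'_i)^{N_i}=0$.
\item[(2)] If $i\neq j$ and $q_{ij}=1$, then $f_if_j=f_jf_i$.
\item[(3)] Suppose that $t_i=0$, or that $i\in\Iim$ and $T_i$ acts by elements of $qA_0$ in all degrees $\nu-k\al_i\in Q^+$ $(k\geq0)$. Then each $u\in V(t)_\nu$ has a unique expression
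\begin{equation}\label{eq:string}
u=\sum_{0\le k<N_i}f_i^{(k)}u_k,\qquad e'_iu_k=0 .
\end{equation}
\end{itemize}
\end{lem}
\pf
Let $x$ be $f_i^{N_i}$ in (1), or $f_if_j-f_jf_i$ in (2). By \eqref{eq:boson} and \eqref{eq:power}, $e'_kx$ is a multiple of $xe'_k$ for all $k$. By induction on the height of $|u|$, the vector $xu$ is killed by all $e'_k$, and hence is zero. Similarly, $(e'_i)^{N_i}$ commutes with each $f_k$ up to a scalar and kills $v$.

In (3), $e'_i$ sends $f_i^{(k)}u_k$ to a non-zero multiple of $f_i^{(k-1)}u_k$ for $1\le k<N_i$, which gives uniqueness. For existence, write $e'_iu$ in the form \eqref{eq:string} by induction. If $N_i<\infty$, its term with $k=N_i-1$ vanishes by (1). So $e'_iu=e'_iu'$ for some $u'\in\sum_{k\geq1}f_i^{(k)}{\rm Ker}\,e'_i$, and we put $u_0=u-u'$.
\qed

\subsection{Crystal bases}
Suppose that every vector in $V(t)$ has an expression \eqref{eq:string} with uniquely determined terms, for each $i$. This is the case for $U^-$. Following \cite{Kas91}, we define
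\[
\te_iu=\sum_{k\geq1}f_i^{(k-1)}u_k,\qquad \tf_iu=\sum_{k\geq0}f_i^{(k+1)}u_k .
\]
Lower and upper crystal operators differ by scalars on weight spaces. Since we also prove non-existence, we allow arbitrary scalars of this kind.

\begin{df}\label{def:crystal}{\rm
A {\em crystal lattice} of $V(t)$ is a graded $A_0$-lattice $L=\bigoplus_\nu L_\nu$ for which there are $c_i(\nu)\in\Bbbk^\times$ with
\begin{equation}\label{eq:lattice}
c_i(\nu)\,\tf_iL_\nu\subset L_{\nu+\al_i},\qquad c_i(\nu)^{-1}\te_iL_{\nu+\al_i}\subset L_\nu\qquad(i\in I,\ \nu\in Q^+).
\end{equation}
Let $\tf_i$ and $\te_i$ also denote the operators on $L/qL$ induced by \eqref{eq:lattice}. A {\em crystal base} is a crystal lattice $L$ with a homogeneous basis $B$ of $L/qL$ such that
\begin{itemize}
\item[(1)] $\te_i$ and $\tf_i$ send each element of $B$ to a multiple of an element of $B$,
\item[(2)] $\tf_ib\in\C^\times b'$ if and only if $\te_ib'\in\C^\times b$, for $b,b'\in B$.
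\end{itemize}}
\end{df}

The scalars cancel in $\tf_i^k\te_i^k$. Hence a crystal lattice is stable under the projections $u\mapsto f_i^{(k)}u_k$. If it is part of a crystal base, these projections are diagonal on $L/qL$ with respect to $B$.

\begin{rem}\label{rem:twist}{\rm
Let $\sigma$ be a bicharacter. Multiply $f_i$ on $M_\nu$ by $\sigma(\al_i,\nu)$, and $e'_i$ on $M_{\nu+\al_i}$ by the inverse scalar. This replaces $q_{ij}$ with $q_{ij}\sigma(\al_j,\al_i)/\sigma(\al_i,\al_j)$ in \eqref{eq:boson}, leaves $T_i$ unchanged, and does not affect Definition \ref{def:crystal}. So, after extracting a square root of $q$, there is no loss in taking $\bq$ symmetric. Moreover, we may change the sign of any pair $q_{ij}=q_{ji}$ with $i\neq j$.}
\end{rem}

\section{Obstructions in rank two}\label{sec:rank two}

\subsection{Necessity of admissibility}
Fix $i\neq j$, and define $z_n\in U^-$ by
\begin{equation}\label{eq:z}
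z_0=f_j,\qquad z_{n+1}=z_nf_i-q_{ij}q_{ii}^nf_iz_n .
\end{equation}
An induction on $n$, which is standard (cf.~\cite{R}), gives
\begin{equation}\label{eq:tau}
e'_iz_n=0,\qquad e'_jz_n=\tau_nf_i^n,\qquad\text{where }\ \tau_n=\prod_{r=0}^{n-1}(1-q_{ii}^rq_{ij}^2).
\end{equation}

\begin{prop}\label{prop:necessary}
If $U^-$ has a crystal lattice, then $q_{ij}\in A_0$ for all $i\neq j$, and {\rm (A2)} holds. If $U^-$ has a crystal base, then $\bq$ is admissible.
\end{prop}
\pf
Let $n<N_i$. On $U^-_{n\al_i+\al_j}$, consider the projections
\[
P=\tf_j\te_j=f_je'_j,\qquad P'=1-\tf_i\te_i .
\]
The vector $f_jf_i^n$ is non-zero, since $e'_j$ sends it to $f_i^n\neq0$. We have $z_n\equiv f_jf_i^n$ modulo $f_iU^-$, so $P'(f_jf_i^n)=z_n$. By \eqref{eq:tau},
\[
PP'(f_jf_i^n)=\tau_nf_jf_i^n .
\]
A crystal lattice is stable under $PP'$, and hence $\tau_n\in A_0$. For $n=1$ this gives $q_{ij}\in A_0$. If $i$ is real, then the factors of $\tau_n$ have poles at $q=0$ for all large $r$. So $\tau_n\in A_0$ for all $n$ only if one of the factors vanishes, which is (A2).

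If there is a crystal base, then $PP'$ is diagonal on $L/qL$ with entries $0$ and $1$. Thus $q_{ij}^2=1-\tau_1$ takes the value $0$ or $1$ at $q=0$. Since $q_{ij}$ is a monomial, (A1) follows.
\qed\smallskip

The quantum group of a Lie superalgebra with an integral symmetrized Cartan matrix has $q_{ij}=\pm q^{-(\al_i|\al_j)}$. The case $n=1$ of the proof makes no use of the assumption on real vertices in Section \ref{subsec:notations}, and gives the following.

\begin{cor}\label{cor:affine}
Suppose that some simple root $\al_j$ has a positive inner product with one of the other simple roots and a negative inner product with another. Then $U^-$ has no crystal lattice, at $q=0$ or at $q=\infty$. This applies to $\gl(m|n)$ with $m,n\geq2$ and the standard simple system, and to every affine simple system containing an isotropic root.
\end{cor}
\pf
Among the $q_{ij}$ with $i\neq j$, one has a pole at $0$ and another has a pole at $\infty$. In the affine case, let $\al_j$ be isotropic and let $\delta=\sum a_i\al_i$ be the null root, so that all $a_i>0$. Then $\sum_{i\neq j}a_i(\al_i|\al_j)=0$. The diagram is connected, so both signs occur in this sum.
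\qed

\subsection{Opposite derivations}
The algebra $U^-$ has a second family of derivations, satisfying $e''_if_j=q_{ij}^{-1}f_je''_i+\delta_{ij}$. They define crystal operators in the same way, with $\bq^{-1}=(q_{ij}^{-1})$ in place of $\bq$. One might try to use $e'_i$ at some vertices and $e''_i$ at the others.

\begin{prop}\label{prop:mixed}
Let $i$ be real and let $q_{ij}^2\neq1$ for some $j\neq i$. Then no lattice in $U^-$ satisfies \eqref{eq:lattice} both for the operators defined by $e'_i$ and for those defined by $e''_j$. Consequently, $U_q(\gl(m|n))^-$ with $m,n\geq2$ has no crystal lattice for any choice of $e'_i$ or $e''_i$ at each vertex.
\end{prop}
\pf
Suppose that $L$ is such a lattice, and choose $a\in\Bbbk^\times$ with $af_j\in L$. Put $a_n=a\prod_{k<n}c_i(\al_j+k\al_i)$, so that $a_nf_i^{(n)}f_j\in L$. The lattice is stable under $f_je''_j$ in degree $n\al_i+\al_j$. By \eqref{eq:z},
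\[
f_je''_j\big(f_i^{(n)}f_j\big)=q_{ij}^{-n}f_jf_i^{(n)}\in f_i^{(n)}z_0+q_{ij}^{-1}q_i^{1-n}f_i^{(n-1)}z_1+\sum_{r\geq2}\Bbbk f_i^{(n-r)}z_r .
\]
Project to the second term and apply the rescaled $\te_i$ a total of $n-1$ times. We obtain $a_1q_{ij}^{-1}q_i^{1-n}z_1\in L$ for all $n\geq1$. This is absurd, since $z_1\neq0$ by \eqref{eq:tau}.

For $\gl(m|n)$, suppose that $e''_m$ is used at the odd vertex $m$. Since $q_{m-1,m}^{-1}=\pm q^{-1}$, the case $n=1$ in the proof of Proposition \ref{prop:necessary} excludes $e''_{m-1}$. The vertex $m-1$ is real, so the first assertion excludes $e'_{m-1}$. If $e'_m$ is used, the same argument applies to $\bq^{-1}$ and the vertex $m+1$.
\qed

\section{Crystal bases for admissible matrices}\label{sec:existence}

\subsection{The crystal $\ms B(t)$}\label{subsec:words}
In this section $\bq$ is admissible. By Remark \ref{rem:twist}, we may assume that $q_{ij}=q_i^{r_{ij}}$ for $i\in\Ire$ and $j\neq i$, and that each $q_{jk}$ with $j\neq k$ equals $1$ or lies in $qA_0$. In particular, $\bq(\al_j,\nu)\in A_0$ for all $j\in\Iim$ and $\nu\in Q^+$.

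The integers $-r_{ij}$ $(i\neq j$ in $\Ire)$ are the off-diagonal entries of a symmetrizable Cartan matrix. Let $U_q(\mf l)$ be its quantum group (see Appendix \ref{sec:app}). For $j\in\Iim$, let $V_j=V_{\mf l}(\la_j)$ be the irreducible $U_q(\mf l)$-module with $\langle\la_j,h_i\rangle=r_{ij}$. We denote by $v_j$ its highest weight vector, by $B_j$ its crystal, and by $u_j\in B_j$ the highest weight element. We grade $V_j$ by $Q^+$ so that $|v_j|=\al_j$. Then $k_i$ acts in degree $\nu$ by $\bq(\al_i,\nu)$.

We call $t$ {\em dominant} if
\[
t_i=q_i^{2\langle\la,h_i\rangle}\quad(i\in\Ire),\qquad t_j\in\{1\}\cup qA_0\quad(j\in\Iim),
\]
for a dominant integral weight $\la$ of $\mf l$. From now on $t$ is dominant or zero. We put
\[
(Y,B_Y)=
\begin{cases}
(V_{\mf l}(\la),B(\la))&\text{if $t\neq 0$},\\
(U_q(\mf l)^-,B(\infty))&\text{if $t=0$},
\end{cases}
\]
where the generator $v$ of $Y$ has degree $0$.

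A {\em word} is an element $b_1\ot\cdots\ot b_n\ot b$ of $B_{j_1}\ot\cdots\ot B_{j_n}\ot B_Y$, where $n\geq0$ and $j_1,\dots,j_n\in\Iim$. The {\em Cartan component} of a tensor product of highest weight crystals is the component containing the product of the highest weight elements. Let $\sim$ be the equivalence relation on words generated by the following move:
\begin{itemize}
\item[(R1)] if $j\neq k$ and $q_{jk}=1$, then two adjacent letters in the Cartan component of $B_j\ot B_k$ may be replaced with the corresponding element of the Cartan component of $B_k\ot B_j$.
\end{itemize}
A word is {\em forbidden} if for some $j\in\Iim$
\begin{itemize}
\item[(R2)] it has $N_j$ consecutive letters in the Cartan component of $B_j^{\ot N_j}$, or
\item[(R3)] $t_j=1$ and $b_n\ot b$ lies in the Cartan component of $B_j\ot B(\la)$.
\end{itemize}
Let $\ms B(t)$ be the set of equivalence classes containing no forbidden word. We regard the other classes as $0$.

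For $i\in\Ire$, the operators $\te_i$ and $\tf_i$ act on words by the tensor product rule. They act on $\ms B(t)\cup\{0\}$, since (R1) is an isomorphism of components, and (R2) and (R3) are conditions on components. For $j\in\Iim$, we let $\tf_jw=u_j\ot w$.

\begin{thm}\label{thm:existence}
Let $\bq$ be admissible, and let $t$ be dominant or zero. Then $V(t)$ has a crystal base whose crystal is $\ms B(t)$. All the scalars $c_i(\nu)$ can be taken to be $1$. The crystal is connected, and has a unique element killed by all $\te_i$.
\end{thm}

Together with Proposition \ref{prop:necessary}, this gives our first main result.

\begin{thm}\label{thm:main}
The negative half $U^-$ has a crystal base if and only if $\bq$ is admissible.
\end{thm}

We prove Theorem \ref{thm:existence} in the next three subsections. For $j\in\Iim$, we say that $\nu\in Q^+$ is {\em $j$-trivial} if $t_j=1$ and $q_{jk}=1$ for all $k\neq j$ with $\nu_k>0$. This condition does not depend on $\nu_j$.

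\begin{lem}\label{lem:words}
Let $j\in\Iim$ and let $w=b_1\ot\cdots\ot b_n\ot b$ be a word.
\begin{itemize}
\item[(1)] If $b_r=u_j$ and $\bq(\al_j,|b_1|+\cdots+|b_{r-1}|)\notin qA_0$ for some $r$, then $w\sim u_j\ot w'$ for a word $w'$.
\item[(2)] If $|w|$ is $j$-trivial and some letter of $w$ lies in $B_j$, then $w$ is equivalent to a forbidden word.
\end{itemize}
\end{lem}
\pf
Let $b'$ be a letter obtained from the highest weight element of its crystal by operators $\tf_i$ with $r_{ij}=0$. For these $i$ we have $\varepsilon_i(u_j)=\varphi_i(u_j)=0$. So $u_j\ot b'$ and $b'\ot u_j$ are corresponding elements of the two Cartan components. If $b'\in B_j$, then $b'=u_j$.

In (1), take $r$ minimal. Then $b_1,\dots,b_{r-1}$ are letters of this kind. By minimality, they lie in crystals $B_k$ with $k\neq j$, and $q_{jk}=1$ for these $k$. Hence (R1) moves $u_j$ to the front. In (2), all the letters are of this kind. The last letter in $B_j$ is therefore $u_j$, and (R1) moves it next to $b$, where (R3) applies.
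\qed

\subsection{A cyclic module}
Let $V=\bigoplus_{j\in\Iim}V_j$, let $T(V)$ be its tensor algebra, and put
\[
M=T(V)\ot Y=Y\oplus(V\ot M).
\]
Its graded pieces are finite-dimensional. Let $L_M$ be the sum of the tensor products of the crystal lattices. The words form a basis of $L_M/qL_M$.

For $i\in\Ire$, the operators $f_i$ and $e'_i$ act on $M$ by \eqref{eq:coproduct}. For $j\in\Iim$, we put $f_jm=v_j\ot m$. To define $e'_j$, let $\partial_j:V\to\Bbbk$ be the coefficient of $v_j$. If $t\neq0$, then Lemma \ref{lem:R} gives a $U_q(\mf l)$-linear map
\[
C_j:V_j\ot M\longrightarrow M\ot V_j,\qquad C_j(v_j\ot m)=\bq(\al_j,|m|)\,m\ot v_j .
\]
Indeed, on each summand $V_{j_1}\ot\cdots\ot V_{j_n}\ot Y$ this is the map of Lemma \ref{lem:R} multiplied by $q_{jj_1}\cdots q_{jj_n}\in A_0$. In particular, $C_j$ preserves the lattices. We extend $C_j$ by zero to $V\ot M$, and put $C_j=0$ if $t=0$.

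Now let $e'_jY=0$, and define recursively, for homogeneous $x\in V$ and $m\in M$,
\begin{equation}\label{eq:e'}
\begin{split}
e'_j(x\ot m)={}&\partial_j(x)\,m+\bq(\al_j,|x|)\,x\ot e'_jm\\
&-t_j\,\bq(\al_j,|x|+|m|-\al_j)\,(1\ot\partial_j)\,C_j(x\ot m).
\end{split}
\end{equation}
The last term is non-zero only if $x\in V_j$, and then its coefficient lies in $A_0$.

\begin{lem}\label{lem:M}
The space $M$ is a cyclic module of type $t$. For $j\in\Iim$, the lattice $L_M$ is stable under $f_j$ and $e'_j$. If the degree of a word $w=b_1\ot\cdots\ot b_n\ot b$ is not $j$-trivial, then in $L_M/qL_M$
\begin{equation}\label{eq:e' mod q}
e'_jw=\sum_{r\,:\,b_r=u_j}\bq(\al_j,|b_1|+\cdots+|b_{r-1}|)\big|_{q=0}\ w^{(r)},
\end{equation}
where $w^{(r)}$ is obtained from $w$ by omitting $b_r$.
\end{lem}
\pf
For $i\in\Ire$, we have
\begin{equation}\label{eq:generation}
f_ix\ot m=f_i(x\ot m)-k_ix\ot f_im .
\end{equation}
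So for each $x\in V$, the operator $m\mapsto x\ot m$ lies in the algebra generated by the $f_i$ $(i\in I)$. Hence $v$ generates $M$.

We check \eqref{eq:boson}. Let $i\in\Ire$ and $j,k\in\Iim$. The relation for two real vertices is in Appendix \ref{sec:app}. The relation $e'_if_j=q_{ij}f_je'_i$ follows from $e'_iv_j=0$ and $k_iv_j=q_{ij}v_j$. Putting $x=v_k$ in \eqref{eq:e'}, we get
\[
e'_jf_km=q_{jk}f_ke'_jm+\delta_{jk}\big(1-t_j\bq(\al_j,|m|)^2\big)m .
\]
It remains to show that $e'_jf_i=q_{ij}f_ie'_j$. Both sides vanish on $Y$. We have
\[
\partial_jf_i=0,\qquad \partial_jk_i=q_{ij}\partial_j,\qquad (1\ot\partial_j)f_i=f_i(1\ot\partial_j),
\]
and $C_j$ commutes with $f_i$. So each of the three terms in \eqref{eq:e'} satisfies the required relation, the second one by induction on the number of tensor factors.

All the coefficients in \eqref{eq:e'} lie in $A_0$, so $L_M$ is stable. Let us expand \eqref{eq:e'} recursively in degree $\nu$. The terms involving $C_j$ add up to $t_j\bq(\al_j,\nu-\al_j)$ times a map preserving $L_M$. This scalar lies in $qA_0$ if $\nu_j>0$ and $\nu$ is not $j$-trivial. The other terms give \eqref{eq:e' mod q}.
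\qed

\subsection{The relations at $q=0$}

\begin{lem}\label{lem:spanning}
Let $R\subset M$ be a graded subspace which is stable under all $f_i$ and contains, for $j,k\in\Iim$,
\[
(f_jf_k-f_kf_j)M\ \text{ if } q_{jk}=1,\qquad f_j^{N_j}M\ \text{ if } N_j<\infty,\qquad f_jv\ \text{ if } t_j=1 .
\]
Let $L$ be the image of $L_M$ in $M/R$. Then equivalent words have the same image in $L/qL$, and forbidden words have image $0$. In particular, $\ms B(t)$ spans $L/qL$.
\end{lem}
\pf
Let $Z=\{\,z\in T(V)\,|\,z\ot M\subset R\,\}$. By \eqref{eq:generation}, $R$ is stable under $m\mapsto x\ot m$ for $x\in V$. The same identity holds for $x\in T(V)$. It follows that $Z$ is a graded two-sided ideal which is stable under $f_i$ for $i\in\Ire$.

If $j\neq k$ and $q_{jk}=1$, then $Z$ contains the highest weight vector $v_j\ot v_k-v_k\ot v_j$. So $Z$ contains the $U_q(\mf l)$-module generated by this vector, and in particular its images under the monomials in the $\tf_i$'s. Modulo $q$, these images are the differences of corresponding elements of the two Cartan components. This proves the assertion for (R1). The same argument applies to $v_j^{\ot N_j}\in Z$ for (R2), and to $v_j\ot v\in R$ for (R3).
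\qed

\subsection{Proof of Theorem \ref{thm:existence}}
By Lemma \ref{lem:M}, there is a surjection $M\to V(t)$. Let $L$ be the image of $L_M$. If $t_j=1$, then $f_jv$ is killed by all $e'_i$ and so vanishes in $V(t)$. By this and Lemma \ref{lem:relations}, the kernel satisfies the hypothesis of Lemma \ref{lem:spanning}. We write $\bar w\in L/qL$ for the image of a word or of its class.\smallskip

{\em Step 1}. We show that the crystal operators are defined on $V(t)$ and preserve $L$.

Let $i\in\Ire$. Then $M$ and $V(t)$ are integrable $U_q(\mf l)$-modules if $t\neq0$, and $q$-boson modules if $t=0$. The surjection commutes with $\te_i$ and $\tf_i$. By Appendix \ref{sec:app}, these operators preserve $L$ and act on the $\bar w$ by the tensor product rule.

Let $j\in\Iim$. Suppose first that $\nu$ is $j$-trivial. Then $f_j$ commutes with every $f_k$ such that $\nu_k>0$, and $f_jv=0$. So $f_jV(t)_\nu=0$, and $V(t)_\nu=0$ if $\nu_j>0$. Thus $\te_j=\tf_j=0$ in degree $\nu$.

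If $\nu$ is not $j$-trivial, then $T_j$ acts by elements of $qA_0$ in all degrees $\nu+k\al_j\in Q^+$, and Lemma \ref{lem:relations}(3) applies. We have $\tf_j=f_j$. By \eqref{eq:power}, $e'_j$ is a unit of $A_0$ times $\te_j$ on $f_j^k{\rm Ker}\,e'_j$ for $1\le k<N_j$. Hence $f_j^k(e'_j)^k$ acts on $f_j^n{\rm Ker}\,e'_j$ by a unit if $k\le n$, and by zero if $k>n$. So the projections onto these summands are $A_0$-linear combinations of the operators $f_j^k(e'_j)^k$, and they preserve $L$. It follows that $\te_j$ preserves $L$, and that $\te_j$ and $e'_j$ have the same kernel on $L/qL$.\smallskip

{\em Step 2}. Let $w\in\ms B(t)$ and $j\in\Iim$. Let $k$ be maximal such that $w=u_j^{\ot k}\ot w'$ for some $w'$. Then $w'\in\ms B(t)$, and $k<N_j$ by (R2). We claim that
\begin{equation}\label{eq:step2}
\te_j\bar w=
\begin{cases}
\overline{u_j^{\ot(k-1)}\ot w'}&\text{if $k\geq1$},\\
0&\text{if $k=0$}.
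\end{cases}
\end{equation}
If $|w|$ is $j$-trivial, then $k=0$ by Lemma \ref{lem:words}(2), and $\te_j\bar w=0$ by Step 1. Otherwise, Lemma \ref{lem:words}(1) and the maximality of $k$ show that every term of \eqref{eq:e' mod q} vanishes for $w'$. Thus $\te_j\bar w'=0$. Since $\bar w=\tf_j^k\bar w'$ with $k<N_j$, the claim follows.\smallskip

{\em Step 3}. We show that $\{\,\bar w\,|\,w\in\ms B(t)\,\}$ is linearly independent, by induction on the height. This is clear in degree $0$.

By Steps 1 and 2, for each $i\in I$ and $w\in\ms B(t)$, one of the following holds:
\begin{itemize}
\item[(a)] $\te_i\bar w=0$,
\item[(b)] $\te_i\bar w=\bar w_1$ for some $w_1\in\ms B(t)$ with $w=\tf_iw_1$.
\end{itemize}
Moreover, if $|w|\neq0$, then (b) holds for at least one $i$. Indeed, suppose that a word representing $w$ is killed by $\te_i$ for all $i\in\Ire$. By the tensor product rule, its first letter is a highest weight element. Since $|w|\neq0$, this letter is $u_j$ for some $j\in\Iim$. Then (b) holds for $j$ by \eqref{eq:step2}.

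Let $\sum_wa_w\bar w=0$ be a relation in a non-zero degree, and apply $\te_i$. Distinct classes $w$ satisfying (b) give distinct classes $w_1$. By induction, $a_w=0$ for all these $w$. As $i$ is arbitrary, all the coefficients vanish.\smallskip

Hence $B=\{\,\bar w\,|\,w\in\ms B(t)\,\}$ is a basis of $L/qL$, and $B\cup\{0\}$ is stable under all $\te_i$ and $\tf_i$. Definition \ref{def:crystal}(2) follows from (b) and from the identity $\te_i\tf_i\bar w=\bar w$ for $\tf_i\bar w\neq0$. For real $i$ this identity is part of the tensor product rule, and for imaginary $i$ it holds because $\bar w=\tf_i^k\bar w'$ with $\te_i\bar w'=0$. The last assertion of the theorem was shown in Step 3.
\qed\smallskip

The proof also gives the defining relations of $U^-$.

\begin{cor}\label{cor:presentation}
Let $\bq$ be admissible and normalized as in Section \ref{subsec:words}. Then $U^-$ is the algebra generated by $f_i$ $(i\in I)$ subject to
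\begin{gather*}
\sum_{k=0}^{r_{ij}+1}(-1)^kf_i^{(k)}f_jf_i^{(r_{ij}+1-k)}=0\qquad(i\in\Ire,\ j\neq i),\\
f_jf_k=f_kf_j\quad(j,k\in\Iim,\ q_{jk}=1),\qquad f_j^{N_j}=0\quad(j\in\Iim,\ N_j<\infty).
\end{gather*}
\end{cor}
\pf
Let $\widehat U$ be the algebra with this presentation, and let $t=0$. The first relation holds on $M$, by \eqref{eq:generation} and $f_i^{r_{ij}+1}v_j=0$ if $j$ is imaginary. The others hold on $U^-$ by Lemma \ref{lem:relations}. So $\widehat U$ maps onto $U^-$.

The algebra $U_q(\mf l)^-$ acts on $\widehat U$ by ${\rm ad}(f_i)(u)=f_iu-\bq(\al_i,|u|)uf_i$, and the first relation says that ${\rm ad}(f_i)^{r_{ij}+1}(f_j)=0$. By \eqref{eq:presentation}, there is a $U_q(\mf l)^-$-linear map $V_j\to\widehat U$ sending $v_j$ to $f_j$. Multiplication then gives a surjection $M\to\widehat U$ commuting with all $f_i$. Applying Lemma \ref{lem:spanning} to its kernel, we get $\dim\widehat U_\nu\le|\ms B(0)_\nu|=\dim U^-_\nu$.
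\qed

\subsection{Examples}

\begin{ex}{\rm
Let $\Iim=\{0\}$ and $q_{00}=-1$. Then $\ms B(0)$ is the set of words $b_1\ot\cdots\ot b_n\ot b$ in which no $b_r\ot b_{r+1}$ lies in the Cartan component of $B_0\ot B_0$. This covers the distinguished simple systems of $\gl(m|1)$, $\mf{osp}(m|2)$, $\mf{osp}(2|2n)$, $G(3)$ and $F(4)$.

For $\gl(m|1)$ we have $B_0=\{1,\dots,m\}$, and the Cartan component consists of the $a\ot a'$ with $a\geq a'$. So $b_1,\dots,b_n$ is strictly increasing, and $\ms B(0)$ is the product of the set of subsets of $\{1,\dots,m\}$ with $B(\infty)$. This is the crystal in \cite{C} and \cite{JKU}.}
\end{ex}

\begin{ex}{\rm
Let $I=\{0,1\}$, $q_{11}=q^{-2}$ and $q_{01}=q$, and let $q_{00}$ be a primitive $N$th root of unity. Then $B_0=\{1,2\}$, and $b_1,\dots,b_n$ must have no $N$ consecutive weakly decreasing letters. For $N=3$ the allowed sequences are
\[
1^a\,(21)^k\,2^c\qquad(0\le a,c\le2,\ k\geq0).
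\]
Since $B(\infty)=\{\tf_1^s\,1\,|\,s\geq0\}$, the Hilbert series of $U^-$ in the variables $x=e^{\al_0}$ and $y=e^{\al_1}$ is
\[
\frac{(1+x+x^2)(1+xy+x^2y^2)}{(1-x^2y)(1-y)} .
\]
This is a Nichols algebra with a root system of type $B_2$, in which two positive roots have root vectors of nilpotency order $3$ (cf.~\cite{H09}). For $N\geq4$, any concatenation of the blocks $21$ and $211$ is allowed, and $U^-$ has exponential growth.}
\end{ex}

\section{Highest weight modules of affine type $A$}\label{sec:affine}

\subsection{The algebra $\U(\e)$}
In this section we follow the conventions of \cite{KOS,KL}, and use the following notation:
\begin{itemize}
\item[$\bullet$] $I=\Z/\ell\Z$ with $\ell\geq3$,
\item[$\bullet$] $\e=(\e_i)_{i\in I}$ : a sequence with $m\geq1$ entries $0$ and $n\geq1$ entries $1$,
\item[$\bullet$] $p_i=q$ if $\e_i=0$, and $p_i=-q^{-1}$ if $\e_i=1$, so that $p_i-p_i^{-1}=q-q^{-1}$,
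\item[$\bullet$] $\bp$ : the symmetric bicharacter with $\bp(\al_i,\al_i)=p_ip_{i+1}$, $\bp(\al_i,\al_{i+1})=p_{i+1}^{-1}$, and $\bp(\al_i,\al_j)=1$ for $j\notin\{i-1,i,i+1\}$,
\item[$\bullet$] $\{x\}=(x-x^{-1})/(q-q^{-1})$ and $[r]=\{q^r\}$.
\end{itemize}
A vertex $i$ is even if $\e_i=\e_{i+1}$, and odd otherwise. The algebra $\U(\e)$ is generated by $e_i$, $f_i$ and commuting invertible elements $k_i$ $(i\in I)$. Its relations include
\begin{gather}
k_ie_jk_i^{-1}=\bp(\al_i,\al_j)e_j,\qquad k_if_jk_i^{-1}=\bp(\al_i,\al_j)^{-1}f_j,\qquad [e_i,f_j]=\delta_{ij}\{k_i\},\label{eq:aff1}\\
[e_i,e_j]=[f_i,f_j]=0\qquad(j\notin\{i-1,i+1\}),\label{eq:aff2}\\
e_i^2e_j-(-1)^{\e_i}[2]e_ie_je_i+e_je_i^2=0\qquad(i\text{ even},\ j=i\pm1),\label{eq:aff3}
\end{gather}
and these are the only ones we use. We do not require the central element $\prod_ik_i$ to be $1$. Up to a twist by signs, $\U(\e)$ is the quantum affine superalgebra \cite{Ya} of $\gl(m|n)$ with parity sequence $\e$.

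A {\em highest weight module} is a module $M=\bigoplus_{\nu\in Q^+}M_\nu$, with $f_i$ and $e_i$ of degrees $\al_i$ and $-\al_i$, which is generated by a vector $v$ of degree $0$ such that $k_iv\in\Bbbk^\times v$ for all $i$. Each $k_i$ acts on $M_\nu$ by a scalar.

Let $A$ be $A_0$ or the ring $A_\infty$ of functions regular at $q=\infty$. The {\em exponent} of $x\in\Bbbk^\times$ is the integer $h$ with $x\in q^hA^\times$. Note that $\{x\}$ has a pole of order $|h|-1$ if $h\neq0$.

\begin{df}\label{def:affine lattice}{\rm
A {\em crystal lattice} of $M$ is a graded $A$-lattice $L$ satisfying \eqref{eq:lattice} for some scalars $c_i(\nu)\in\Bbbk^\times$, where the crystal operators are as follows.
\begin{itemize}
\item[(1)] If $i$ is even, then $f_i$ is required to be locally nilpotent, and $\te_i$, $\tf_i$ are the lower crystal operators for the subalgebra $\langle e_i,f_i,k_i^{\pm1}\rangle\cong U_{p_i}(\mf{sl}_2)$.
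\item[(2)] If $i$ is odd, then $\tf_i=f_i$ and $\te_i=\{k_i\}^{-1}e_i$, and \eqref{eq:lattice} is required only in the degrees where $k_i$ has non-zero exponent.
\end{itemize}}
\end{df}

The crystal operators in \cite{BKK,KO} are of this form, up to signs on the terms of the string decomposition, which do not affect a lattice. Since we impose nothing at an odd vertex when the exponent is zero, the following result does not depend on any convention for atypical weights.

\begin{thm}\label{thm:affine}
A highest weight $\U(\e)$-module of dimension greater than one has no crystal lattice, at $q=0$ or at $q=\infty$.
\end{thm}

The substitution $q\mapsto-q^{-1}$ exchanges the two parities, and also $A_0$ and $A_\infty$. So we may assume that $m\geq2$. A maximal run of $1$'s in $\e$ then gives an interval $J=\{a,a+1,\dots,b\}\neq I$ with $a\neq b$ such that
\[
\e_a=\e_{b+1}=0,\qquad \e_{a+1}=\cdots=\e_b=1 .
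\]
The vertices $a$ and $b$ are odd. The other vertices of $J$ are even, and we call them {\em interior}.

\subsection{Root vectors}
We use iterated $q$-commutators as in \cite{KT}. Put $E_a=e_a$, $F_a=f_a$ and $K_a=k_a$, and for $i=a+1,\dots,b$
\[
E_i=E_{i-1}e_i-p_i^{-1}e_iE_{i-1},\qquad F_i=f_iF_{i-1}-p_iF_{i-1}f_i,\qquad K_i=K_{i-1}k_i .
\]
Let $(E,F,K)=(E_b,F_b,K_b)$. Let $(E',F',K')$ be defined in the same way for the complementary interval $I\setminus J=\{b+1,\dots,a-1\}$.

\begin{lem}\label{lem:root vectors}
We have the following.
\begin{itemize}
\item[(1)] Each of the triples $(E,F,K)$ and $(E',F',K')$ satisfies the relations of $U_q(\mf{sl}_2)$. Moreover, $[E,F']=[E',F]=0$, and $KK'$ is central.
\item[(2)] If $i$ is interior, then $e_i$ and $k_i$ commute with $F$ and $F'$.
\item[(3)] If $i=a$ or $b$, then $k_iF=q^{-1}Fk_i$, $k_iF'=qF'k_i$ and $Kf_i=q^{-1}f_iK$.
\end{itemize}
\end{lem}
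\pf
Assume that $[E_{i-1},F_{i-1}]=\{K_{i-1}\}$. Using $p_i-p_i^{-1}=q-q^{-1}$, we find
\begin{equation}\label{eq:commutators}
[E_{i-1},F_i]=-p_if_iK_{i-1},\qquad [e_i,F_i]=F_{i-1}k_i^{-1}.
\end{equation}
It follows that
\[
[E_i,F_i]=[E_{i-1},F_{i-1}]\,k_i^{-1}+[e_i,f_i]\,K_{i-1}=\{K_i\}.
\]
The same computation applies to $I\setminus J$. For $\theta=\al_a+\cdots+\al_b$, we have $\bp(\theta,\theta)=p_ap_{b+1}=q^2$, and likewise for $I\setminus J$. Also $\bp(\al_i,\theta)$ is $q$ for $i=a,b$ and $1$ for interior $i$, and $\bp(\al_i,\sum_{j\in I}\al_j)=1$. Since $J$ and $I\setminus J$ are disjoint, this proves everything except that $[e_i,F]=0$ for interior $i$. By \eqref{eq:commutators} and \eqref{eq:aff2},
\[
[e_i,F_{i+1}]=f_{i+1}F_{i-1}k_i^{-1}-p_{i+1}F_{i-1}k_i^{-1}f_{i+1}=0,
\]
and $e_i$ commutes with the remaining generators $f_{i+2},\dots,f_b$.
\qed

\subsection{An estimate}
We define {\em nested} monomials recursively. The monomial $1$ is nested, a product of nested monomials is nested, and $e_iXf_i$ is nested if $X$ is.

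\begin{lem}\label{lem:nested}
The element $EF$ is a linear combination of nested monomials in which each $e_i$ and each $f_i$ with $i\in J$ occurs exactly once.
\end{lem}
\pf
Consider the monomials in which these generators occur once each, with $e_i$ to the left of $f_i$ for every $i$. All the monomials in $EF$ are of this kind. By \eqref{eq:aff1} and \eqref{eq:aff2}, such a monomial is determined as an element of $\U(\e)$ by the relative orders of the pairs $(e_i,e_{i+1})$ and $(f_i,f_{i+1})$. So it suffices to realize every choice of these orders by a nested monomial.

Suppose that this is done for the vertices $a,\dots,i$, and let $X=e_iX'f_i$ be the part of the monomial from $e_i$ to $f_i$. Replacing $X$ with
\[
e_{i+1}f_{i+1}X,\qquad Xe_{i+1}f_{i+1},\qquad e_{i+1}Xf_{i+1},\qquad e_i\,e_{i+1}f_{i+1}X'f_i
\]
keeps the monomial nested and realizes the four possibilities for $i+1$.
\qed

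\begin{prop}\label{prop:estimate}
Let $L$ be a crystal lattice of $M$. Let $(h_i)_{i\in J}$ be integers with $h_a,h_b>2\ell$. Then there is $\gamma\in\Bbbk^\times$ with the following property. If $u\in L$ is homogeneous, $k_i$ has exponent $h_i$ on $u$ for all $i\in J$, and $e_iu=0$ for all interior $i$, then
\[
\gamma\,EFu\in L .
\]
\end{prop}
\pf
Let $\mathcal S$ be the set of vectors obtained from $u$ by applying at most $2|J|$ of the generators $e_i,f_i$ $(i\in J)$. On $\mathcal S$, the exponents of the $k_i$ with $i\in J$ are bounded in terms of $(h_i)$, and those of $k_a$ and $k_b$ are non-zero. Let $i$ be interior. By \eqref{eq:aff1}--\eqref{eq:aff3}, we have $e_i^{r+1}x\in\U(\e)e_i^r$ for every generator $x$ and every $r\geq1$. So $e_i^{2\ell+1}$ kills $\mathcal S$.

We compare $f_i$ and $e_i$ with $\tf_i$ and $\te_i$ on $\mathcal S$. For $i=a,b$, we have $f_i=\tf_i$ and $e_i=\{k_i\}\te_i$. For interior $i$, a vector in $\mathcal S$ has a string decomposition $\sum_{r\le2\ell}f_i^{(r)}x_r$, and $L$ is stable under the projections onto its terms. On each term, $f_i$ and $e_i$ are $\tf_i$ and $\te_i$ multiplied by $\pm[s]$, with $s$ bounded in terms of $(h_i)$. Hence there is $\gamma_0\in A\setminus\{0\}$, depending only on $(h_i)$, such that for $i\in J$, $x\in\mathcal S$ and $c\in\Bbbk^\times$,
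\[
x\in cL_\nu\ \Rightarrow\ \gamma_0\,c_i(\nu)f_ix\in cL,\qquad
x\in cL_{\nu+\al_i}\ \Rightarrow\ \gamma_0\,c_i(\nu)^{-1}e_ix\in cL .
\]
A nested monomial has degree $0$. So in $e_iXf_i$ the operators $f_i$ and $e_i$ act between the same two graded pieces, and their scalars $c_i(\nu)^{\pm1}$ cancel. Therefore $\gamma_0^{2|J|}Xu\in L$ for each monomial $X$ in Lemma \ref{lem:nested}. The coefficients of these monomials in $EF$ do not depend on $u$, and the proposition follows.
\qed

\subsection{Proof of Theorem \ref{thm:affine}}
Let $M$ be a highest weight module with $\dim M>1$, and suppose that it has a crystal lattice $L$.\smallskip

{\em Step 1}. If $f_iM=0$, then $k_i^2=1$ on $M$ by \eqref{eq:aff1}. Since $f_{i\pm1}$ changes the exponent of $k_i$, this forces $f_{i\pm1}M=0$. So $f_aM=0$ would imply $\dim M=1$. Thus $f_aM\neq0$, and by Lemma \ref{lem:root vectors}(3) there is a non-zero homogeneous vector $w$ on which $K$ has an odd exponent $h$. We choose $w$ of minimal height. The operators $E$, $E'$ and the interior $e_i$ lower the height and preserve the parity of the exponent of $K$. Hence they kill $w$.

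Let $M'$ be spanned by the monomials in $F$ and $F'$ applied to $w$. By Lemma \ref{lem:root vectors}, $M'$ is stable under $E$ and $E'$, and is killed by the interior $e_i$. Let $M'_s$ be spanned by the monomials in which the number of $F'$'s minus the number of $F$'s is $s$. Let $h'$ and $h_i^0$ be the exponents of $K'$ and $k_i$ on $w$. On $M'_s$, the exponents are
\[
K:\ h+2s,\qquad K':\ h'-2s,\qquad k_a:\ h_a^0+s,\qquad k_b:\ h_b^0+s,
\]
and $k_i$ has exponent $h_i^0$ for interior $i$.\smallskip

{\em Step 2}. We claim that $S=\{\,s\,|\,M'_s\neq0\,\}$ is not bounded above. Suppose that it is. Then $F'$ is locally nilpotent on $M'$, and so is $E'$, since it lowers the height. So $M'$ is integrable for $(E',F',K')$, and $S$ is stable under $s\mapsto h'-s$. In particular, $S$ is bounded below. Then $M'$ is also integrable for $(E,F,K)$, and $S$ is stable under $s\mapsto-h-s$. Thus the finite set $S$ is stable under translation by $h+h'$, and $h+h'=0$. On the other hand, $Ew=E'w=0$ and integrability give $h,h'\geq0$. So $h=0$, which contradicts the oddness of $h$.\smallskip

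{\em Step 3}. Fix $s_0$ such that $h+2s_0>0$, $h_a^0+s_0>2\ell$ and $h_b^0+s_0>2\ell$. The operator $E$ is locally nilpotent and raises $s$. So by Step 2, there are arbitrarily large $s>s_0$ for which $M'_s$ contains a homogeneous vector $w_s\neq0$ with $Ew_s=0$. Let $\kappa$ be the eigenvalue of $K$ on $w_s$, which has exponent $h+2s$. We have
\[
EF^{r+1}w_s=[r+1]\,\{q^{-r}\kappa\}\,F^rw_s\qquad(r\geq0).
\]
For $r<h+2s$, the scalar on the right is non-zero and has a pole of order $h+2s-1$. Since $s-s_0<h+2s$, the vector
\[
u=F^{s-s_0}w_s\in M'_{s_0}
\]
is non-zero, and is an eigenvector of $EF$ whose eigenvalue has a pole of order $h+2s-1$.

Rescale $u$ so that it generates $L\cap\Bbbk u$. It is killed by the interior $e_i$, and the exponents of the $k_i$ $(i\in J)$ on it do not depend on $s$. By Proposition \ref{prop:estimate}, the order of the pole is bounded independently of $s$. This is a contradiction.
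\qed

\appendix
\section{Crystal bases for $U_q(\mf l)$}\label{sec:app}

Let $U_q(\mf l)=\langle\,e_i,f_i,k_i^{\pm1}\,|\,i\in\Ire\,\rangle$ be the quantum group of a symmetrizable Cartan matrix, with simple coroots $h_i$ and comultiplication
\[
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i .
\]
The algebra $U_q(\mf l)^-$ is defined by the Serre relations. For a dominant integral weight $\mu$, the irreducible module with highest weight vector $v_\mu$ is
\begin{equation}\label{eq:presentation}
V_{\mf l}(\mu)=U_q(\mf l)^-\Big/\sum_iU_q(\mf l)^-f_i^{\langle\mu,h_i\rangle+1}
\end{equation}
(see \cite[Section 33.1]{Lu}).

On a $U_q(\mf l)$-module, put $e'_i=(q_i^{-1}-q_i)k_ie_i$. Then \eqref{eq:boson} holds for $i,j\in \Ire$, with $T_i=k_i^2$. A $q$-boson module is a space on which it holds with $T_i=0$ and the $e'_i$ are locally nilpotent, for example $U_q(\mf l)^-$. If $X$ is an integrable $U_q(\mf l)$-module and $Y$ is a module of either kind, then
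\begin{equation}\label{eq:coproduct}
f_i=f_i\ot1+k_i\ot f_i,\qquad e'_i=e'_i\ot1+k_i\ot e'_i
\end{equation}
make $X\ot Y$ a module of the same kind as $Y$ \cite[Remark 3.4.11]{Kas91}.

By \cite{Kas91}, $V_{\mf l}(\mu)$ and $U_q(\mf l)^-$ have crystal bases $(L(\mu),B(\mu))$ and $(L(\infty),B(\infty))$, which are generated from the highest weight vector by the $\tf_i$'s. In both cases of \eqref{eq:coproduct}, the tensor product of crystal bases is a crystal base, on which
\[
\tf_i(b\ot b')=
\begin{cases}
\tf_ib\ot b'&\text{if $\varphi_i(b)>\varepsilon_i(b')$},\\
b\ot\tf_ib'&\text{if $\varphi_i(b)\le\varepsilon_i(b')$},
\end{cases}
\qquad
\te_i(b\ot b')=
\begin{cases}
\te_ib\ot b'&\text{if $\varphi_i(b)\geq\varepsilon_i(b')$},\\
b\ot\te_ib'&\text{if $\varphi_i(b)<\varepsilon_i(b')$}.
\end{cases}
\]
This is \cite[Theorem 1 and Remark 3.5.1]{Kas91}. The statement concerns one $i$ at a time, and a complete proof of the $q$-boson case is given in \cite[Appendix A]{JKU}. In particular, if $\te_i(b\ot b')=0$, then $\te_ib=0$.

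\begin{lem}\label{lem:R}
Let $X$ be a tensor product of modules $V_{\mf l}(\mu')$, graded so that the product of the highest weight vectors has degree $0$. Let $L_X$ be the tensor product of the crystal lattices. Then there is a $U_q(\mf l)$-linear map $C:V_{\mf l}(\mu)\ot X\to X\ot V_{\mf l}(\mu)$ such that
\[
C(v_\mu\ot x)=\Big(\prod_iq_i^{\langle\mu,h_i\rangle\beta_i}\Big)\,x\ot v_\mu\qquad\Big(|x|=\sum_i\beta_i\al_i\Big).
\]
It sends $L(\mu)\ot L_X$ into $L_X\ot L(\mu)$.
\end{lem}
\pf
Of the two braidings given by the $R$-matrix and its inverse \cite[Theorem 32.1.5]{Lu}, one sends $v_\mu\ot x$ to a multiple of $x\ot v_\mu$. We normalize it so that the multiple is $1$ in degree $0$. The stated scalar is the value of its Cartan factor, and agrees with
\[
e_i(v_\mu\ot x)=v_\mu\ot e_ix,\qquad e_i(x\ot v_\mu)=q_i^{-\langle\mu,h_i\rangle}e_ix\ot v_\mu .
\]
These scalars lie in $A_0$, so $C(v_\mu\ot L_X)\subset L_X\ot L(\mu)$. By the tensor product rule, every highest weight element of the crystal of $V_{\mf l}(\mu)\ot X$ has the highest weight element of $B(\mu)$ as its first factor. By Nakayama's lemma, $L(\mu)\ot L_X$ is therefore generated by $v_\mu\ot L_X$ under the $\tf_i$'s. Since $C$ commutes with the $\tf_i$'s, the last assertion follows.
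\qed

\end{document}
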